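\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\prism{\overline{C_6}}
\newcommand\F{\mathcal F}

\title{Characterization of circular-arc graphs by two obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a \emph{circular-arc graph} if it is the intersection graph of a family of arcs of a circle. We consider two operations on arbitrary graphs, the \emph{flip} of a vertex and the \emph{meet} of two adjacent vertices. Each adds one vertex, which imitates the complement of an arc or the intersection of two arcs. We prove that a graph is a circular-arc graph if and only if neither $K_{2,3}$ nor the triangular prism can be obtained from it by flips, meets, and vertex deletions. This is a finite obstruction theorem for the whole class, in the spirit of those for planar graphs and circle graphs. Both obstructions and both operations are needed. Moreover, from any $n$-vertex graph outside the class, an obstruction can be reached in polynomial time by $O(n)$ operations, through graphs with $n+O(1)$ vertices.
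\end{abstract}

\section{Introduction}

A \emph{circular-arc graph} is the intersection graph of a finite family of arcs of a circle. The question of what prevents a graph from having such a representation goes back to Hadwiger, Debrunner, and Klee~\cite{HDK,Klee}. The minimal forbidden induced subgraphs are known for interval graphs~\cite{LB}, for concave-round graphs~\cite{Safe}, and for the circular-arc graphs that are proper~\cite{Tucker74}, co-bipartite~\cite{TM}, normal Helly~\cite{CGS}, or chordal~\cite{CK}. All these lists are infinite. For the whole class, Francis, Hell, and Stacho~\cite{FHS} found a forbidden structure: a pair of mutually avoiding walks, of unbounded length, that also avoid a third vertex in a supergraph called the circular completion.

For some geometric classes, finitely many obstructions suffice once vertex deletion is supplemented with other operations. Planar graphs have two excluded minors, and Bouchet~\cite{Bouchet} proved that circle graphs have three obstructions under local complementation. Limouzy~\cite{Limouzy} shortened the list for permutation graphs by means of Seidel complementation, although it remains infinite. To our knowledge, no finite theorem of this kind has been published for circular-arc graphs. Edge contraction does not give one, because the complement of every even cycle of length at least six is a minimal forbidden induced minor (cf.~\cite{HM}).

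Our starting point is Safe's characterization~\cite{Safe} of the circular-ones property. That property has exponentially many minimal forbidden submatrices with $k$ rows, but all of them arise by complementing rows in one sporadic matrix or in one infinite sequence of matrices. In this work, we show that complementation, together with one further operation, reduces all obstructions to circular-arc graphs to just two.

Say that $v$ \emph{dominates} $u$ if $N[u]\subseteq N[v]$. The \emph{flip} of a non-universal vertex $a$ is a new vertex adjacent to the vertices that $a$ does not dominate. Now let $a$ and $b$ be adjacent vertices that have a common non-neighbor, neither dominating the other. Let $S$ consist of the vertices of $N[a]\cap N[b]$ that fail to dominate at least one common non-neighbor. The \emph{meet} of $a$ and $b$ is a new vertex adjacent to the vertices that dominate a member of $S$. Our main result (Theorem~\ref{thm:main}) is the following.
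\begin{quote}
\emph{A graph is a circular-arc graph if and only if neither $K_{2,3}$ nor the prism $\prism$ can be obtained from it by flips, meets, and vertex deletions.}
\end{quote}
Unlike contraction and local complementation, these operations add vertices. We show, however, that a bounded number of added vertices at a time is enough, and that linearly many operations suffice (Theorem~\ref{thm:algo}).

The flip is not new. Complementing rows is due to Tucker~\cite{Tucker71}, flipping arcs underlies McConnell's recognition algorithm~\cite{McConnell}, and adding all flips gives essentially the circular completion of~\cite{FHS}, which is the work closest to ours. We also use a weak form of Hsu's normalized models~\cite{Hsu} and the relation between circular-arc graphs and transitive orientations developed in~\cite{TM,Spinrad,McConnell}. The new ingredients are the meet and the proof that it reduces every remaining obstruction to one of the two graphs above.

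Section~\ref{sec:defs} fixes terminology. Section~\ref{sec:dim} contains two lemmas on orders of dimension two. In Section~\ref{sec:main}, we prove the characterization and its algorithmic refinement. In Section~\ref{sec:final}, we return to the circular-ones property and show that no obstruction and no operation can be dropped.

\section{Basic definitions}\label{sec:defs}

\subsection*{Graphs}

Graphs are finite and simple, and $N[v]$ denotes the closed neighborhood of $v$. We write $u\sim v$ if $u$ and $v$ are equal or adjacent. Otherwise we write $u\perp v$ and call $u$ a \emph{non-neighbor} of $v$. We write $u\le v$, and say that $v$ \emph{dominates} $u$, if $N[u]\subseteq N[v]$. We often use without mention that $u\le v$ and $v\perp w$ imply $u\perp w$. Vertices that dominate each other are \emph{twins}. A vertex is \emph{universal} if it has no non-neighbor. A vertex $z$ is \emph{simplicial} if $N[z]$ is a clique or, equivalently, if all its neighbors dominate it.

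A graph is \emph{co-bipartite} if its vertex set is the union of two cliques. The \emph{prism} $\prism$ consists of two triangles joined by a perfect matching. An \emph{asteroidal triple} consists of three vertices, each two of which are joined by a path avoiding the closed neighborhood of the third.

As in~\cite{FHS}, vertices $u$ and $v$ form a \emph{spanning pair} if $u'\perp v'$ whenever $u'\perp u$ and $v'\perp v$. Equivalently, every non-neighbor of one is dominated by the other. If, in addition, $u\perp v$, we call $u$ and $v$ \emph{mates}. For mates $v$ and $\bar v$ and any vertex $u$,
\begin{equation}\label{eq:mate}
 u\perp\bar v\iff u\le v.
\end{equation}

\subsection*{Models and orders}

An \emph{arc} of a finite circularly ordered set $\Omega$ is a nonempty set of consecutive elements, possibly all of $\Omega$. A \emph{model} of $G$ on $\Omega$ assigns an arc $A(v)$ to each vertex so that $u\sim v$ if and only if $A(u)\cap A(v)\neq\emptyset$. The circular-arc graphs are exactly the graphs having a model. It is well known that $K_{2,3}$ and the prism have none. Removing a point of $\Omega$ turns the arcs that avoid it into intervals of a line. Hence pairwise intersecting arcs that all avoid some point have a common point.

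A model is \emph{monotone} if $u\le v$ is equivalent to $A(u)\subseteq A(v)$. Any model can be made monotone on the same $\Omega$ by replacing each $A(v)$ with $\bigcup_{u\le v}A(u)$. Indeed, this union is an arc because each of its terms meets $A(v)$, and no new intersections arise.

A finite quasi-ordered set has \emph{dimension at most two} if there are real functions $\ell$ and $r$ on it such that
\begin{equation}\label{eq:dim}
 u\le v\iff \ell(v)\le\ell(u)\text{ and }r(u)\le r(v).
\end{equation}
Sets of vertices are quasi-ordered by domination in the ambient graph, and families of sets are ordered by inclusion.

\subsection*{Flips and meets}

If $a$ is not universal, the \emph{flip} of $a$ is a new vertex $\bar a$ with neighborhood $\{u: u\not\le a\}$. If $a\sim b$ and these two vertices have a common non-neighbor, let
\[ S(a,b)=\{s\in N[a]\cap N[b]:\ y\not\le s\text{ for some common non-neighbor $y$ of $a$ and $b$}\}. \]
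Notice that $a,b\in S(a,b)$. If neither of $a$ and $b$ dominates the other, their \emph{meet} is a new vertex $a\wedge b$ with neighborhood
\[ \{u:\ s\le u\text{ for some }s\in S(a,b)\}. \]
If one of them dominates the other, no vertex is added and $a\wedge b$ denotes the dominated one. In the resulting graph, $\bar a$ is a mate of $a$, and
\begin{equation}\label{eq:meet}
 a\wedge b\le a,\qquad a\wedge b\le b,\qquad a\wedge b\sim s\ \text{ for every }s\in S(a,b).
\end{equation}

We also use the words flip and meet for the operations that add these vertices. An \emph{extension} of $G$ is a graph obtained from $G$ by a finite, possibly empty, sequence of flips and meets, each computed in the current graph. A graph is \emph{saturated} if every flip and every meet in it adds a twin of an existing vertex.

For example, flipping a vertex of degree three in the $2\times3$ grid creates an induced $K_{2,3}$. In the complement of the cycle $v_1v_2\ldots v_8$, the vertices $v_1\wedge v_3,v_4,\ldots,v_8$ induce a prism. In the latter example, the meet has the effect of a $t$-contraction~\cite{GS} of the cycle.

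\section{Dimension two and forbidden triples}\label{sec:dim}

In this section, we show in two ways that dimension greater than two is witnessed by three elements. Subsection~\ref{ssec:families} is all that the main theorem requires. Subsection~\ref{ssec:sweeps} is used only for the algorithmic refinement.

\subsection{Triangles in families of sets}\label{ssec:families}

We rely on the following results of Dushnik and Miller and of Ghouila-Houri.

\begin{thm}[\cite{DM,GH}]\label{thm:DM}
For a finite poset $P$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $P$ has dimension at most two;
\item the incomparability graph of $P$ has a transitive orientation;
\item the incomparability graph of $P$ has an orientation in which $u\to v\to w$ implies that $u$ and $w$ are incomparable.
\end{enumerate}
\end{thm}

A \emph{triangle} in a family of sets consists of members $A_1,A_2,A_3$ and elements $x_1,x_2,x_3$ such that $x_i\in A_j$ if and only if $i\ne j$. In the notation of~\cite{Safe}, it is an occurrence of the Tucker matrix $M_I(3)$.

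\begin{lem}\label{lem:family}
Let $\F$ be a finite family of finite sets having no triangle. Suppose that, whenever $A,B,W\in\F$ satisfy $A\cap B\not\subseteq W$ and $W\not\subseteq A\cup B$, there is some $U\in\F$ with $A\cup B\subseteq U$ and $W\not\subseteq U$. Then $\F$ has dimension at most two.
\end{lem}

\begin{proof}
We use the confluence argument of Newman~\cite{Newman}. A \emph{state} is an ordered pair of incomparable members of $\F$. A \emph{move} leads from one state to another by replacing one entry with a proper superset. We claim that two states obtained from a state $(A,B)$ by single moves lead to a common state in at most one further move each.

Suppose first that the two states are $(A',B)$ and $(A,B')$. Then $(A',B')$ is a state, because $A'\subseteq B'$ would give $A\subseteq B'$, and $B'\subseteq A'$ would give $B\subseteq A'$.

By symmetry, it remains to consider $(A',B)$ and $(A'',B)$. Choose $y\in A\setminus B$, $u\in B\setminus A'$, and $v\in B\setminus A''$. If $B\subseteq A'\cup A''$, then $B,A',A''$ and $y,u,v$ form a triangle. Hence $B\not\subseteq A'\cup A''$, and the hypothesis gives $U\supseteq A'\cup A''$ with $B\not\subseteq U$. As $y\in U\setminus B$, the pair $(U,B)$ is a state. This proves the claim.

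By downward induction on $|A|+|B|$, the claim implies that each state $(A,B)$ leads to a unique state $(A^*,B^*)$ admitting no move. Clearly, $(B,A)$ then leads to $(B^*,A^*)$. Fix a linear order on $\F$, and orient $A\to B$ if $A^*$ precedes $B^*$. Suppose that $A\to B\to C$ with $A$ and $C$ comparable. Then $(A,B)$ and $(C,B)$ differ by a move, so they lead to the same final state. Thus $C\to B$, a contradiction. The lemma now follows from Theorem~\ref{thm:DM}.
\end{proof}

\subsection{Sweeps in posets}\label{ssec:sweeps}

A \emph{fan} consists of an induced path $x_0,x_1,\ldots,x_{k+1}$ and vertices $c$ and $d$ outside the path, both adjacent to $x_1,\ldots,x_k$, such that $c\perp x_0$, $d\perp x_{k+1}$, and one of the following holds:
\begin{enumerate}[(F1)]
\item $k\ge4$ is even and $c=d$;
\item $k\ge4$ is even, $c\perp d$, $c\sim x_{k+1}$, and $d\sim x_0$;
\item $k\ge3$ is odd, $c$ is adjacent to $d$, $c\sim x_{k+1}$, and $d\sim x_0$.
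\end{enumerate}
These are the families called $XF_1^{2n+3}$, $XF_5^{2n+3}$, and $XF_6^{2n+2}$ in~\cite{Limouzy}. We need the following consequence of Gallai's list of forbidden subgraphs for comparability graphs.

\begin{thm}[\cite{Gallai}]\label{thm:Gallai}
Every vertex-minimal graph having no transitive orientation is an odd cycle of length at least five, a fan, or the complement of a graph with an asteroidal triple. The complement of a cycle of length at least five has no transitive orientation.
\end{thm}

A \emph{sweep} in a poset consists of \emph{pieces} $q_0,\ldots,q_h$, \emph{witnesses} $w_0\le\cdots\le w_h$, and \emph{links} $y_1,\ldots,y_h$ such that $w_t\not\le q_t$ for every $t$, and
\[ y_t\le q_{t-1},\qquad y_t\le q_t,\qquad y_t\not\le w_t\qquad(1\le t\le h). \]
The sweep \emph{covers} $e$ if $e\le q_t$ for some $t$, and it \emph{misses} $e$ if $w_h\le e$.

\begin{lem}\label{lem:sweeps}
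Every finite poset $P$ of dimension greater than two has three different elements, each of which is missed by a sweep covering the other two. The sweeps can be chosen with at most $|P|$ pieces each, none of them minimal in $P$, and can be found in polynomial time.
\end{lem}

\begin{proof}
In the sweeps below, $q_{t-1}$ and $q_t$ are comparable and both are incomparable with $w_t$, so the smaller of the two serves as $y_t$. In particular, a path of the comparability graph whose elements are all incomparable with $e$ gives a sweep with constant witness $e$. We say that such a path \emph{avoids} $e$.

Delete elements of $P$ as long as the dimension stays greater than two; this takes polynomial time, by testing for transitive orientations. By Theorems~\ref{thm:DM} and~\ref{thm:Gallai}, either the remaining comparability graph has an asteroidal triple, whose paths provide the sweeps, or its complement is a fan.

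Consider a fan. If $x_i<x_{i+2}$ and $i+3\le k+1$, then $x_i<x_{i+3}$, because $x_{i+2}$ and $x_{i+3}$ are incomparable. Hence $x_{i+1}<x_{i+3}$, because $x_i$ and $x_{i+1}$ are incomparable. The dual statement also holds. Reversing the path and exchanging $c$ with $d$ if necessary, we may thus assume that $x_i<x_{i+2}$ for all $i$.

If $k$ is even, take the elements $c,x_{k-1},x_k$. The pieces $c,x_0,x_2,x_4,\ldots,x_k$ with witnesses $x_1,x_1,x_1,x_3,\ldots,x_{k-1}$ form a sweep missing $x_{k-1}$. The path $c,d,x_{k+1},x_{k-1}$ avoids $x_k$ (omit $d$ if $c=d$), and the path $x_{k-1},x_{k-3},x_k$ avoids $c$.

If $k$ is odd, take $c,d,x_k$. The pieces $c,x_0,x_2,x_4,\ldots,x_{k+1},d$ with witnesses $x_1,x_1,x_1,x_3,\ldots,\allowbreak x_k,x_k$ form a sweep missing $x_k$. The path $d,x_{k+1},x_{k-2},x_k$ avoids $c$, and the path $c,x_0,x_k$ avoids $d$.

Finally, suppose that a piece $q_t$ is minimal in $P$. It is not the only piece, since the sweep covers two elements. It equals the links next to it, so it lies below the neighboring pieces. Deleting $q_t$, $w_t$, and $y_t$ (or $y_1$, if $t=0$) therefore leaves a sweep that still covers and misses the required elements. We repeat this until no minimal piece is left.
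\end{proof}

\section{Obstructions to circular-arc graphs}\label{sec:main}

We now state our main result in full.

\begin{thm}\label{thm:main}
For a graph $G$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $G$ is a circular-arc graph;
\item neither $K_{2,3}$ nor $\prism$ can be obtained from $G$ by flips, meets, and vertex deletions;
\item no extension of $G$ contains an induced $K_{2,3}$ or $\prism$;
\item $G$ has a saturated extension containing no induced $K_{2,3}$.
\end{enumerate}
\end{thm}

The obstruction in (ii) can be reached economically.

\begin{thm}\label{thm:algo}
There are a constant $\kappa$ and a polynomial-time algorithm that transforms any $n$-vertex graph that is not a circular-arc graph into $K_{2,3}$ or $\prism$ by at most $\kappa n$ flips, meets, and vertex deletions, in such a way that every intermediate graph has at most $n+\kappa$ vertices.
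\end{thm}

Both proofs require some preparation. We first record what the operations preserve.

\begin{lem}\label{lem:persist}
Let $G'$ be an extension of $G$. Domination between vertices of $G$ is the same in $G$ and in $G'$, and simplicial vertices of $G$ are simplicial in $G'$. If $G$ is co-bipartite, then so is $G'$.
\end{lem}

\begin{proof}
It suffices to consider the addition of one vertex $m$. By definition, if $m$ is adjacent to $u$ and $u\le v$ in $G$, then $m$ is adjacent to $v$. This gives the assertions on domination and on simplicial vertices.

Let $V(G)$ be partitioned into cliques $K$ and $L$. If $m=\bar a$ with $a\in K$, then $a$ has a non-neighbor in $L$, so it dominates no vertex of $L$. If $m=a\wedge b$ and $y\in K$ is a common non-neighbor of $a$ and $b$, then $a,b\in L$. Each vertex of $L$ either belongs to $S(a,b)$, or dominates $y$ and is therefore universal. In both cases, $L\cup\{m\}$ is a clique.
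\end{proof}

\begin{lem}\label{lem:spanning}
Let $u,v$ be a spanning pair of $G$, and let $m$ be added by a flip or a meet. In the case of a meet, suppose that every induced subgraph of $G$ on at most nine vertices is a circular-arc graph. Then $m$ is adjacent to $u$ or $v$, and $u,v$ remains a spanning pair.
\end{lem}

\begin{proof}
The second conclusion follows from the first: if, say, $m\perp u$, then every non-neighbor of $v$ is an old vertex dominated by $u$, and hence a non-neighbor of $m$.

Suppose, for a contradiction, that $m\perp u$ and $m\perp v$. If $m=\bar a$, then $u,v\le a$. A non-neighbor of $a$ is then a non-neighbor of both $u$ and $v$, which is impossible for a spanning pair.

So let $m=a\wedge b$, and let $y$ be a common non-neighbor of $a$ and $b$. Neither $u$ nor $v$ dominates a member of $S=S(a,b)$; in particular, neither dominates $a$ or $b$. As the pair is spanning, it follows that $u,v\in N[a]\cap N[b]$. Since $u,v\notin S$, both dominate $y$. Choose $u_a$ with $u_a\sim a$ and $u_a\perp u$. Then $u_a\le v$, so $u_a\notin S$. Since $u_a\perp y$, this forces $u_a\perp b$. Define $u_b$, $v_a$, and $v_b$ in the same way.

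Take a monotone model of the subgraph induced by $\{a,b,y,u,v,u_a,u_b,v_a,v_b\}$, and remove a point of $A(y)$. Then $A(a)$, $A(b)$, and the complements of $A(u)$ and $A(v)$ are intervals. For $w\in\{u,v\}$, choose $\alpha_w\in A(w_a)\cap A(a)$ and $\beta_w\in A(w_b)\cap A(b)$. The points $\alpha_u,\alpha_v$ lie in $A(a)\setminus A(b)$, and $\beta_u,\beta_v$ lie in $A(b)\setminus A(a)$. These two sets are on opposite sides of $A(a)\cap A(b)$. By symmetry, assume that $\alpha_u$ is at least as close to $A(a)\cap A(b)$ as $\alpha_v$. Then $\alpha_u$ lies between $\alpha_v$ and $\beta_v$, so $\alpha_u\notin A(v)$. This contradicts $u_a\le v$.
\end{proof}

\begin{lem}\label{lem:sound}
If $G$ has a model on $\Omega$, then so does every extension of $G$.
\end{lem}

\begin{proof}
It suffices to consider one operation, starting from a monotone model. The flip of $a$ is represented by $\Omega\setminus A(a)$.

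For the meet of $a$ and $b$, let $S=S(a,b)$, and let $T$ be the set of vertices in $N[a]\cap N[b]$ that dominate no member of $S$. Let $\mathcal J$ consist of $A(a)$, $A(b)$, and the sets $\Omega\setminus A(t)$ for $t\in T$. By monotonicity, each member of $\mathcal J$ meets $A(s)$ for every $s\in S$, including $s=a$ and $s=b$. By Lemma~\ref{lem:spanning}, no two vertices $t,t'\in T$ form a spanning pair. Hence there are $w\perp t$ and $w'\perp t'$ with $w\sim w'$, and so the complements of $A(t)$ and $A(t')$ intersect. Thus $\mathcal J\cup\{A(s)\}$ is a family of pairwise intersecting arcs for every $s\in S$.

Every $t\in T$ dominates every common non-neighbor $y$ of $a$ and $b$, so all members of $\mathcal J$ are disjoint from $A(y)$. Given $s\in S$, choose such a $y$ with $y\not\le s$. All members of $\mathcal J\cup\{A(s)\}$ avoid a point of $A(y)\setminus A(s)$, so they have a common point. Consequently, $J=\bigcap\mathcal J$ is an arc that meets the arc of every vertex dominating a member of $S$. Every other vertex belongs to $T$ or is a non-neighbor of $a$ or $b$, so its arc misses $J$. Thus $J$ represents $a\wedge b$.
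\end{proof}

We turn to the converse. The next lemma is the only source of the obstruction $K_{2,3}$.

\begin{lem}\label{lem:point}
Let $G$ be an $n$-vertex graph that is not co-bipartite. At most $2n$ meets produce a graph having an induced $K_{2,3}$ or a non-universal simplicial vertex. This remains true if each added vertex is deleted as soon as the next one has been added.
\end{lem}

\begin{proof}
Let $v_0v_1\ldots v_{2k}$ be an odd cycle in $\overline G$, and set $z=v_0$. For $j=1,2,\ldots$, we maintain that $z\perp v_{2j-1}$ and $z\perp v_{2k}$. If $z\sim v_{2j}$, then $v_{2j-1}$ is a common non-neighbor of these two vertices; we replace $z$ by $z\wedge v_{2j}$ and proceed to $j+1$. For some $j\le k$, we reach $z\perp v_{2j}$. Then $z$, $b=v_{2j-1}$, and $c=v_{2j}$ are pairwise non-neighbors.

Next, go through the vertices $u$ of $G$ such that $u\perp b$ or $u\perp c$. Whenever $u\sim z$, replace $z$ by $z\wedge u$. At the end, $z$ is still a non-neighbor of $b$ and $c$, each such $u$ satisfies $u\perp z$ or $z\le u$, and every added vertex dominates $z$.

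If $z$ is not simplicial, it has neighbors $u$ and $v$ with $u\perp v$. Neither of them dominates $z$. Hence both are vertices of $G$ adjacent to $b$ and $c$, and $\{u,v,z,b,c\}$ induces $K_{2,3}$. The deletions do not affect this argument.
\end{proof}

Call $G$ \emph{pointed} if it is co-bipartite or has a non-universal simplicial vertex. If $G$ is co-bipartite, we declare every vertex to be both \emph{inner} and \emph{outer}. Otherwise, we fix a non-universal simplicial vertex $z$, and call $v$ \emph{inner} if $v\perp z$ and \emph{outer} if $v\sim z$. We use the same terms in all graphs obtained from $G$ by flips, meets, and deletions of added vertices. By~\eqref{eq:mate}, \eqref{eq:meet}, and Lemma~\ref{lem:persist}, the following facts hold in all these graphs.
\begin{enumerate}[{Fact }1:]
\item \emph{A mate of an inner vertex is outer, and a mate of an outer vertex is inner.}
\item \emph{If outer vertices $a$ and $b$ have a common inner non-neighbor, then $a\sim b$ and $a\wedge b$ is outer.} Indeed, a co-bipartite graph has no three pairwise nonadjacent vertices; in the other case, $N[z]$ is a clique and $z\in S(a,b)$.
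\end{enumerate}

\begin{lem}\label{lem:prism}
Let $x_1,x_2,x_3$ be inner vertices and $c_1,c_2,c_3$ outer vertices such that $x_i\sim c_j$ if and only if $i=j$. Then three flips and three meets create an induced prism.
\end{lem}

\begin{proof}
Add $\bar c_1,\bar c_2,\bar c_3$, and let $\{i,j,k\}=\{1,2,3\}$. Both $c_j$ and $\bar c_j$ have a non-neighbor of $c_i$ in their closed neighborhoods, namely $x_j$ and $x_k$, respectively. Hence both are adjacent to $\bar c_i$. Moreover, $\bar c_i$ does not dominate $x_i$, because $x_i\sim c_i$. Thus $\bar c_i\in S(c_j,c_k)$.

By Fact~2, we can add the three vertices $m_i=c_j\wedge c_k$, and they are outer. They are all non-neighbors of $x_1$, so they are pairwise adjacent, again by Fact~2. By~\eqref{eq:meet}, $m_i$ is adjacent to $\bar c_i$ but not to $\bar c_j$ or $\bar c_k$. Hence the six new vertices induce a prism.
\end{proof}

We now associate a quasi-order with a pointed graph $G$. Partition its non-universal vertices into sets $X_0$ and $Y_0$: two cliques if $G$ is co-bipartite, and the inner and the outer vertices, respectively, otherwise. Let $G^\pm$ arise from $G$ by adding a flip $\bar v$ of each $v\in X_0\cup Y_0$. By Lemma~\ref{lem:spanning}, $v$ and $\bar v$ are mates in $G^\pm$, and we write $\bar{\bar v}=v$. Let
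\[ X=X_0\cup\{\bar c:c\in Y_0\}. \]
All the vertices of $X$ are inner. If $G$ is co-bipartite, let $R(X)=X$.

Otherwise, let $X'\subseteq X$. For each maximal clique $Q=\{s_1,\ldots,s_t\}$ of $G^\pm[X']$, form the \emph{clique vertex}
\[ p_Q=(\cdots(s_1\wedge s_2)\wedge\cdots)\wedge s_t. \]
These meets are defined: $z$ is always a common non-neighbor, and~\eqref{eq:meet} shows inductively that the closed neighborhood of each intermediate vertex contains $Q$. Let $R(X')$ consist of $X'$ and the clique vertices, quasi-ordered by domination in the resulting extension. The vertex $p_Q$ is inner and is dominated by every vertex of $Q$. Hence it is a non-neighbor of every vertex of $X'\setminus Q$ and of every other clique vertex.

\begin{lem}\label{lem:model}
Let $G$ be pointed. If $R(X)$ has dimension at most two, then $G$ is a circular-arc graph. If $G$ is not co-bipartite and $R(X')$ has dimension at most two, then $G^\pm[X']$ is an interval graph.
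\end{lem}

\begin{proof}
Take $\ell$ and $r$ as in~\eqref{eq:dim}. We may apply a strictly increasing function to either of them. We will do so in such a way that each $I(x)=[\ell(x),r(x)]$ is nonempty, and then $x\le x'$ if and only if $I(x)\subseteq I(x')$. If $G$ is co-bipartite, we make all values of $r$ larger than all values of $\ell$, so that the intervals pairwise intersect.

Otherwise, the clique vertices are pairwise incomparable, so they can be numbered $p_1,\ldots,p_k$ with both $\ell$ and $r$ strictly increasing. Every $x\in X'$ dominates some $p_i$, so $\ell(x)\le\ell(p_k)$ and $r(x)\ge r(p_1)$. We can therefore arrange that $\ell(p_i)=r(p_i)=i$, that all values of $\ell$ lie in $\bigcup_{i=1}^k(i-\frac12,i]$, and that all values of $r$ lie in $\bigcup_{i=1}^k[i,i+\frac12)$. Now $I(x)$ and $I(x')$ intersect if and only if they share one of the integers $1,\ldots,k$. This happens if and only if $x$ and $x'$ dominate a common $p_i$, that is, if and only if $x\sim x'$. This proves the second assertion.

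For the first, take $X'=X$ and close the line to a circle by adding a point. Represent $x\in X_0$ by $I(x)$, represent $c\in Y_0$ by the complement of $I(\bar c)$, and represent universal vertices by the whole circle. Adjacency is correctly represented within $X_0$ and within the clique $Y_0$. Finally, by~\eqref{eq:mate}, $x\perp c$ is equivalent to $x\le\bar c$ and hence to $I(x)\subseteq I(\bar c)$.
\end{proof}

We can now prove the characterization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)${}\Rightarrow{}$(ii) follows from Lemma~\ref{lem:sound}, and (ii)${}\Rightarrow{}$(iii) is clear.

(iii)${}\Rightarrow{}$(i). Suppose that $G$ satisfies (iii) but is not a circular-arc graph. Both properties pass to extensions, so by Lemma~\ref{lem:point} we may assume that $G$ is pointed. By Lemma~\ref{lem:model}, $R=R(X)$ has dimension greater than two. In the extension that defines $R$, add a flip of every vertex of $R$, and call the result $G_1$.

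For an outer vertex $c$ of an extension $H$ of $G_1$, define its \emph{trace} by
\[ T(c)=\{x\in R:x\perp c\}. \]
As $R$ is fixed and finite, we can choose $H$ so that the family $\F$ of all traces is as large as possible. The flip of $x\in R$ has trace $\{u\in R:u\le x\}$, so $\F$ has dimension greater than two.

We claim that $\F$ satisfies the closure hypothesis of Lemma~\ref{lem:family}. Let $A=T(a)$, $B=T(b)$, and $W=T(c)$, and let $y\in(A\cap B)\setminus W$ and $w\in W\setminus(A\cup B)$. By Fact~2, $a\wedge b$ is defined and outer. We have $w\in N[a]\cap N[b]$, and $w$ does not dominate $y$ because $y\sim c$ and $w\perp c$. Hence $w\in S(a,b)$. By~\eqref{eq:meet}, the trace $U$ of $a\wedge b$ contains $A\cup B$ but not $w$. By the choice of $H$, we have $U\in\F$. This proves the claim.

By Lemma~\ref{lem:family}, $\F$ has a triangle. Lemma~\ref{lem:prism} then gives an extension of $H$ containing an induced prism, contrary to (iii).

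(i)${}\Rightarrow{}$(iv). Let $G$ have a model on $\Omega$. As long as possible, perform a flip or a meet whose new vertex is not a twin of an old one. Each step increases the number of twin classes. By Lemma~\ref{lem:sound}, this number never exceeds the number of arcs of $\Omega$. Hence the process ends with a saturated circular-arc graph.

(iv)${}\Rightarrow{}$(i). Let $H$ be a saturated extension of $G$ with no induced $K_{2,3}$. It suffices to show that $H$ satisfies (iii). Adding a twin preserves saturation, so every extension of $H$ arises by adding twins. As $K_{2,3}$ and the prism have no twins, we only have to show that $H$ contains no induced prism.

Suppose otherwise. Choose an induced prism with triangles $a_1a_2a_3$ and $b_1b_2b_3$ and edges $a_ib_i$ such that $\sum_i|N[a_i]|$ is minimum. For $\{i,j,k\}=\{1,2,3\}$, let $f_i$ and $m_i$ be vertices of $H$ that are twins of the flip of $a_i$ and of the meet of $a_j$ and $a_k$, respectively. The vertex $b_i$ is a common non-neighbor of $a_j$ and $a_k$. Both $a_i$ and $f_i$ belong to $N[a_j]\cap N[a_k]$, and neither dominates $b_i$. Hence $m_i\sim a_i$ and $m_i\sim f_i$.

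It follows that $m_j\in N[a_j]\cap N[a_k]$. Also, $m_j\perp b_i$ because $m_j\le a_k$. Thus $m_j\in S(a_j,a_k)$, and so $m_i\sim m_j$. Furthermore, $m_i\perp f_j$ because $m_i\le a_j$, and $f_i\sim f_j$ because $f_i\sim b_k$ and $b_k\perp a_j$. These relations force the six vertices $m_i,f_i$ to be distinct and to induce a prism. But $N[m_1]\subsetneq N[a_2]$, as $m_1\perp b_2$, and likewise $N[m_2]\subsetneq N[a_3]$ and $N[m_3]\subsetneq N[a_1]$. This contradicts the choice of the prism.
\end{proof}

To prove Theorem~\ref{thm:algo}, we replace the maximal family of traces by three sweeps and add vertices only when they are needed.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
By Lemma~\ref{lem:point}, either we obtain $K_{2,3}$ or, at the cost of one more vertex, we may assume that the given graph $G$ is pointed. We keep all vertices of $G$ until the final deletions. If the current graph ever has an induced subgraph on at most nine vertices that is not a circular-arc graph, we delete all other vertices and finish in a bounded number of steps by Theorem~\ref{thm:main}. So assume that this never happens. By Lemmas~\ref{lem:persist} and~\ref{lem:spanning}, domination and spanning pairs within $V(G)$ never change, and each flip of a vertex of $G$ remains its mate.

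\smallskip\noindent\emph{Copies.}
For $v\in X_0\cup Y_0$, a \emph{copy} of $v$ is $v$ itself, and a \emph{copy} of $\bar v$ is a flip of $v$ performed at any time. Both in $G^\pm$ and for copies, $u\perp\bar v$ holds exactly when $u\le v$ in $G$, and $\bar u\perp\bar v$ holds exactly when $u,v$ is a spanning pair of $G$. By~\eqref{eq:mate}, domination is determined by nonadjacency to a mate, and adding that mate does not change domination. Hence copies that are present together satisfy the same relations $\sim$ and $\le$ as their originals in $G^\pm$.

Moreover, once a vertex $m$ is a non-neighbor of some copy, or is dominated by it, the same holds from then on for all copies of that vertex. Indeed, $m\perp\bar v$ means $m\le v$, and $m\le\bar v$ means $m\perp v$, and both relations persist. We may therefore create and delete copies freely, and we denote them by the names of their originals.

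\smallskip\noindent\emph{The poset.}
Let $X'=X$ if $G$ is co-bipartite or $G^\pm[X]$ is an interval graph. Otherwise, let $X'\subseteq X$ induce a minimal non-interval graph. By Lemma~\ref{lem:model}, $R(X')$ has dimension greater than two. Let $P$ be the poset obtained by keeping one element of each twin class of $R(X')$, chosen in $X'$ when possible. Call the elements of $P\setminus X'$ \emph{points}. Points are minimal in $P$, since $x\le p_Q$ with $x\in X'$ implies $x\in Q$ and thus $p_Q\le x$.

There are no points if $G$ is co-bipartite. Otherwise, we claim that $G^\pm[X']$ has at most $2|X'|$ maximal cliques, and that each of them, $Q$, contains a set $B_Q$ of at most three vertices such that every vertex of $X'\setminus Q$ has a non-neighbor in $B_Q$. An interval graph has no more maximal cliques than vertices, and there we may take the interval of $Q$ that starts last and the one that ends first. In a minimal non-interval graph, fix two nonadjacent vertices. Each $Q$ omits one of them, say $v$. Apply the interval case after deleting $v$, and add to $B_Q$ a non-neighbor of $v$ in $Q$. This proves the claim. In particular, $|P|=O(n)$.

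\smallskip\noindent\emph{Representatives.}
We represent an element of $P\cap X'$ by a copy. We represent a point $p_Q$ by an iterated meet of $B_Q\cup E$, formed while copies of all members of $B_Q\cup E$ are present, where $E$ is a prescribed set of at most two vertices of $Q$. This takes a bounded number of operations. The representative is inner, is dominated by each vertex of $E$, and is a non-neighbor of each vertex of $X'\setminus Q$.

Take elements $e_1,e_2,e_3$ of $P$ and sweeps as in Lemma~\ref{lem:sweeps}. All pieces lie in $X'$. For each $i$, create and keep a representative $x_i$ of $e_i$ that is dominated by a piece of each of the two sweeps covering $e_i$.

\smallskip\noindent\emph{Following a sweep.}
Consider the sweep missing $e_i$. As they are needed, we create representatives $\hat w_t$ of its witnesses so that $\hat w_{t-1}\le\hat w_t$ and $\hat w_h\le x_i$. If $e_i$ is a point, then all witnesses equal $e_i$, and we use $x_i$ throughout. Otherwise, only $w_0$ and its repetitions can be points. For them we use a single representative, dominated by the first term of $w_0,\ldots,w_h,e_i$ that is not a point. In all cases, $w_t\not\le q_t$ gives $\hat w_t\sim\bar q_t$.

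We construct outer vertices $m_0,\ldots,m_h$ such that $m_t\sim\hat w_t$ and $m_t\perp q_s$ for all $s\le t$. Let $m_0=\bar q_0$. For $t\ge1$, create $\hat w_t$, $\bar q_t$, and a representative $\hat y_t$ of $y_t$ dominated by $q_{t-1}$ and $q_t$. Then $\hat y_t$ is a common inner non-neighbor of $m_{t-1}$ and $\bar q_t$, while $\hat w_t\in N[m_{t-1}]\cap N[\bar q_t]$. Moreover, $\hat w_t$ does not dominate $\hat y_t$:
\begin{itemize}
\item if $w_t$ is a point, then $\hat w_t\perp q_t$, and so $\hat w_t\perp\hat y_t$;
\item if $w_t\in X'$ and $y_t$ is a point $p_Q$, then $w_t\notin Q$, and again $\hat w_t\perp\hat y_t$;
\item if both lie in $X'$, this is the condition $y_t\not\le w_t$.
\end{itemize}
By Fact~2 and~\eqref{eq:meet}, $m_t=m_{t-1}\wedge\bar q_t$ has the required properties. We then delete all vertices created for this sweep except $m_t$ and $\hat w_t$.

The last vertex $c_i=m_h$ satisfies $c_i\sim x_i$ and $c_i\perp x_j$ for $j\ne i$. After the three sweeps, Lemma~\ref{lem:prism} produces an induced prism, and we delete all other vertices. Each piece costs a bounded number of operations, and only a bounded number of added vertices are present at any time. All the choices above can be made in polynomial time.
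\end{proof}

\section{Final remarks}\label{sec:final}

For pointed graphs, the proof of Theorem~\ref{thm:main} always produces a prism. Every chordal graph is complete or has a non-universal simplicial vertex. Thus all the graphs in the infinite lists of Trotter and Moore~\cite{TM} and of Cao and Krawczyk~\cite{CK} lead to a single obstruction.

\begin{cor}\label{cor:pointed}
A pointed graph, and in particular a co-bipartite or chordal graph, is a circular-arc graph if and only if none of its extensions contains an induced prism.
\end{cor}

The same happens to the forbidden submatrices of~\cite{Safe}. Regard the nonzero rows of a binary matrix $M$ as sets of columns, and let $G_M$ be the intersection graph of these sets and all one-element sets of columns. Recall that $M$ has the \emph{circular-ones property} if its columns can be circularly ordered so that each nonzero row is an arc.

\begin{cor}
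A binary matrix $M$ has the circular-ones property if and only if no extension of $G_M$ contains an induced prism.
\end{cor}

\begin{proof}
A suitable circular order of the columns gives a model of $G_M$. Conversely, in a model of $G_M$ the columns are pairwise disjoint arcs, and every arc meets a circularly consecutive set of them. The columns are simplicial and pairwise nonadjacent, and $G_M$ is complete if there is only one. Hence $G_M$ is pointed, and Corollary~\ref{cor:pointed} applies.
\end{proof}

Finally, we show that Theorem~\ref{thm:main} has no superfluous part.

\begin{thm}
Neither of $K_{2,3}$ and $\prism$ can be obtained from the other by flips, meets, and vertex deletions. If flips or meets are disallowed, then no finite set of graphs can replace $\{K_{2,3},\prism\}$ in assertion (ii) of Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:persist}, every graph obtained from the prism is co-bipartite, and $K_{2,3}$ is not.

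Let $G$ be $\overline{C_{2k}}$ with $k\ge3$, or $K_{2,3}=\overline{C_3+K_2}$, where $+$ denotes disjoint union. As before, let $G^\pm$ arise by adding all flips. Up to twins, its complement arises from $\overline G$ by attaching a pendant vertex to each vertex of the cycle. Let $\mathcal C$ consist of the graphs that, up to twins, are induced subgraphs of $G^\pm$ containing $V(G)$. This class is closed under flips.

A deletion leaves $\mathcal C$ only by removing the last twin of a vertex of $G$. Up to twins and universal vertices, the result is then an induced subgraph of $(\overline{C_j})^\pm$ for some odd $j$. As complements of odd cycles are circular-arc graphs, Lemma~\ref{lem:sound} shows that the result is a circular-arc graph, and so is everything obtained from it.

Consequently, every non-circular-arc graph obtained from $\overline{C_{2k}}$ without meets has at least $2k$ vertices. For $G=K_{2,3}$, no meet adds a vertex to a member of $\mathcal C$, because adjacent vertices with a common non-neighbor are always comparable. The prism does not belong to this class, so it cannot be obtained from $K_{2,3}$.

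Now start from $C_k+K_1$ with $k\ge4$, which is not a circular-arc graph, and disallow flips. While the original vertices remain, a meet only adds a simplicial vertex to the maximal clique containing some edge of the cycle. Deleting an original vertex gives a circular-arc graph. Hence every non-circular-arc graph obtained has more than $k$ vertices.
\end{proof}

Our results do not list the minimal forbidden induced subgraphs of circular-arc graphs. Nor do they give a version of Theorem~\ref{thm:main} in which the number of vertices never increases. Such a version would need further obstructions, since $C_4+K_1$ has only five vertices and, by the last sentence of Lemma~\ref{lem:persist}, the co-bipartite obstructions would all have to be reduced to the prism without any spare vertex. It would be interesting to know the least number of additional vertices required in Theorem~\ref{thm:algo}.

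\end{document}
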